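\documentclass[10pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\field{\mathbf{k}}
\newcommand\bbZ{\mathbb{Z}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\GKdim{GKdim}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\RHom{\mathbf{R}Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tor{Tor}

\title{Tor is not rigid over noncommutative regular rings}
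\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Over a commutative regular local ring,
  the vanishing of one Tor group forces the vanishing of all higher ones,
  by the rigidity theorem of Auslander and Lichtenbaum.
  We show that this theorem extends neither to noetherian Artin--Schelter regular algebras
  nor to local orders of finite global dimension.
  The first counterexample is a pair of linear modules
  over an explicit quantum polynomial ring in six variables,
  with $\Tor_1=0$ and $\Tor_2\neq0$.
  In seven variables the algebra can be taken finite over its center.
  More generally, every finite set of non-negative integers
  which contains~$0$ and has no isolated positive element
  is the set of non-vanishing Tor groups of two linear modules.
\end{abstract}

\tableofcontents

\section{Introduction}
Much of the homological algebra of regular local rings survives when commutativity is dropped.
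The two standard settings are
\begin{enumerate}
  \item noetherian local rings of finite global dimension which are finite over their center \cite{ramras,BHM};
  \item noetherian Artin--Schelter regular algebras \cite{AS}, together with their graded modules.
\end{enumerate}
In the first setting the ring is Cohen--Macaulay over its center \cite{BHM}.
In the second setting one has the Auslander--Buchsbaum formula and the no-holes theorem \cite{jorgensen},
and versions of B\'ezout's theorem and of Serre's intersection multiplicities \cite{mori-smith,mori}.

This paper is about another basic result of the commutative theory,
the \emph{rigidity theorem} of Auslander \cite{auslander} and Lichtenbaum \cite{lichtenbaum}.
It says that finitely generated modules $N,M$ over a regular local ring~$A$ satisfy
\begin{equation}
  \label{equation:rigidity}
  \Tor_i^A(N,M)=0
  \quad\Longrightarrow\quad
  \Tor_j^A(N,M)=0\text{ for all $j\geq i$}.
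\end{equation}
For singular commutative local rings this can fail even when $N$ has finite projective dimension,
as shown by Heitmann \cite{heitmann}.

The problem we consider is whether \eqref{equation:rigidity} holds in the two noncommutative settings.
It does hold for connected graded Hopf algebras,
such as enveloping algebras of positively graded Lie algebras.
There the coproduct plays the role of Serre's reduction to the diagonal \cite{serre},
and reduces the statement to the case $M=\field$.
On the other hand, finite global dimension alone is not enough:
over $A=\field\langle x,y\rangle/(xy)$ the modules $A/xA$ and $A/Ay$ have $\Tor_1=0$ and $\Tor_2=\field$.
This algebra is neither noetherian nor Gorenstein.
For the regular rings in (1) and (2) we know of no earlier proof or counterexample.

\paragraph{The failure of rigidity}
We show that the answer is negative in both settings.
Following \cite{KKZ},
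a \emph{quantum polynomial ring} of dimension~$n$ is a noetherian Artin--Schelter regular domain
of global dimension~$n$ with Hilbert series $(1-t)^{-n}$.

\begin{alphatheorem}
  \label{theorem:A}
  Let $e\geq2$, and let $q\in\field^\times$ be an element which is not a root of unity.
  Let $A$ be the algebra generated by $x_1,\ldots,x_e,y_1,\ldots,y_e,u,v$,
  in which $x_1,\ldots,x_e,y_1,\ldots,y_e$ commute with each other, and
  \begin{equation}
    \label{equation:relations-introduction}
    u^2=v^2,\qquad
    x_iu=q\,uy_i,\qquad y_iu=ux_i,\qquad
    x_iv=vy_i,\qquad y_iv=q\,vx_i.
  \end{equation}
  Then $A$ is a Koszul quantum polynomial ring of dimension $2e+2$.
  The modules
  \begin{equation}
    N=A/(x_1,\ldots,x_e,q^eu+v)A,\qquad
    M=A/A(y_1,\ldots,y_e,u+v)
  \end{equation}
  satisfy $N\otimes_AM=\field$,
  and $\Tor_i^A(N,M)\neq0$ if and only if $i\in\{0,e,e+1\}$.
\end{alphatheorem}

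Both modules are linear: their minimal resolutions have the shape of a Koszul complex on linear forms.
For $e=2$ they are two planes in a noncommutative~$\mathbb{P}^5$.
Theorem~\ref{theorem:poincare} determines the Hilbert series of all the Tor groups.

\paragraph{Algebras finite over their center}
The hypothesis on $q$ can be traded for one additional generator.

\begin{alphatheorem}
  \label{theorem:B}
  Assume that $\field$ contains a root of unity of order at least~$3$, and let $n\geq7$.
  There exist
  \begin{enumerate}
    \item a Koszul quantum polynomial ring of dimension~$n$, and
    \item a complete local noetherian domain of global dimension~$n$ with residue field~$\field$,
  \end{enumerate}
  both finite over their center,
  each of which has cyclic modules $N,M$ with $\Tor_1(N,M)=0$ and $\Tor_2(N,M)\neq0$.
  In the first case the modules are linear.
\end{alphatheorem}

By Stafford--Zhang \cite{stafford-zhang},
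the graded algebras in Theorem~\ref{theorem:B} are Auslander regular and Cohen--Macaulay.
Imposing these conditions therefore does not restore rigidity.

\paragraph{Prescribing the gaps}
Over a commutative regular local ring,
the indices for which $\Tor_i(N,M)$ is non-zero form an interval.
Over a quantum polynomial ring there can be any number of gaps, of any lengths.

\begin{alphatheorem}
  \label{theorem:C}
  Let $E$ be a finite set of non-negative integers containing~$0$,
  such that for every positive $i\in E$ we have $i-1\in E$ or $i+1\in E$.
  Over every field there exist a Koszul quantum polynomial ring~$A$, finite over its center,
  and linear modules $N,M$ such that
  \begin{equation}
    \{i\mid\Tor_i^A(N,M)\neq0\}=E.
  \end{equation}
\end{alphatheorem}

In Theorem~\ref{theorem:B}, for $n=7$, the module $M$ has projective dimension~$3$.
Appendix~\ref{appendix:perfect} shows that this is the least possible value for linear modules
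over a quantum polynomial ring which is finite over its center.
We do not determine the least dimension of an algebra over which rigidity fails,
nor whether the set $E$ can have isolated positive elements.

\paragraph{The method}
Our algebras are obtained by twisting the product of a multigraded polynomial ring.
The twist is a variant of that of Zhang \cite{zhang},
in which the automorphisms are allowed to permute the multidegrees.
It is governed by a bijective $1$-cocycle,
as are the semigroups of $I$-type of Gateva-Ivanova--Van den Bergh \cite{GIVdB}
and the structure groups of Etingof--Schedler--Soloviev \cite{ESS}.
In Section~\ref{section:dictionary} we express Tor over the twisted algebra through commutative intersections:
one linear subspace is intersected with all translates of the other,
and each translate contributes in a single multidegree.
In Sections~\ref{section:algebras} and~\ref{section:counterexamples}
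we arrange that the excess intersections are visible only in prescribed homological degrees.

\paragraph{Notation and conventions}
We work over a field~$\field$.
Graded modules are finitely generated, $N$ denotes a right module, and $M$ denotes a left module.
A connected graded algebra $A$ of polynomial growth is \emph{Artin--Schelter regular}
if it has finite global dimension~$n$
and, on both sides, $\Ext_A^i(\field,A)$ is one-dimensional for $i=n$ and zero otherwise.
A graded module is \emph{linear} of codimension~$c$
if the $i$th term of its minimal free resolution is $A(-i)^{\oplus\binom ci}$ for all~$i$.

\section{A dictionary between twisted and commutative modules}
\label{section:dictionary}
In Section~\ref{subsection:twist} we define the twisted algebras and their right modules.
In Section~\ref{subsection:tor} we introduce the left modules and compute the Tor groups.

\subsection{Twisting by a bijective cocycle}
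\label{subsection:twist}
Let $\Gamma$ be a group acting by automorphisms on an abelian group~$X$,
and let $\pi\colon\Gamma\to X$ be a bijection such that
\begin{equation}
  \label{equation:cocycle}
  \pi(\gamma\delta)=\pi(\gamma)+\gamma\pi(\delta).
\end{equation}
In particular $\pi(1)=0$ and $\pi(\eta^{-1}\gamma)=\eta^{-1}(\pi(\gamma)-\pi(\eta))$.

Let $V$ be a finite-dimensional $X$-graded vector space
with a linear action of~$\Gamma$ such that $\gamma(V_\xi)=V_{\gamma\xi}$.
The polynomial ring $S=\Sym V$ inherits the $X$-grading and the action.
It is also graded by total degree, with $V$ in degree~$1$.
By a graded $S$-module we mean one which carries both gradings.
For an $X$-graded vector space $F$ and $\gamma\in\Gamma$ we write
\begin{equation}
  F_{(\gamma)}=F_{\pi(\gamma)},
  \qquad\text{so that}\qquad
  F=\bigoplus_{\gamma\in\Gamma}F_{(\gamma)}.
\end{equation}

\begin{definition}
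  For a graded $S$-module $F$ we define a bilinear map $F\times S\to F$ by
  \begin{equation}
    m*g=\gamma(g)\,m\qquad\text{for $m\in F_{(\gamma)}$ and $g\in S$.}
  \end{equation}
  We write $A$ for the vector space $S$ with the product~$*$,
  and $F^\natural$ for the vector space $F$ with the operation~$*$.
\end{definition}

\begin{lemma}
  \label{lemma:functor}
  The algebra $A$ is associative, and connected graded for the total degree.
  The assignment $F\mapsto F^\natural$ is an exact functor from graded $S$-modules to graded right $A$-modules.
  If $F$ is free on a homogeneous basis, then $F^\natural$ is free on the same basis.
\end{lemma}

\begin{proof}
  Let $m\in F_{(\gamma)}$ and $g\in S_{(\delta)}$.
  By \eqref{equation:cocycle} we have $m*g\in F_{(\gamma\delta)}$, and hence
  \begin{equation}
    (m*g)*g'=\gamma\delta(g')\,\gamma(g)\,m=m*(g*g').
  \end{equation}
  For $F=S$ this is associativity, and in general it says that $F^\natural$ is a right module.
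  Morphisms of graded $S$-modules are $A$-linear,
  and the functor is exact because it does not change the underlying vector spaces.
  If $F$ is free on one element $\omega\in F_{(\gamma)}$,
  then $g\mapsto\omega*g=\gamma(g)\omega$ is a bijection $A\to F^\natural$.
\end{proof}

\begin{proposition}
  \label{proposition:regular}
  The algebra $A$ is Koszul and Artin--Schelter regular of global dimension $n=\dim V$,
  with Hilbert series $(1-t)^{-n}$.
  It is generated by~$V$, with defining relations
  \begin{equation}
    \label{equation:relations-general}
    p*\gamma^{-1}(p')=p'*\delta^{-1}(p)
    \qquad\text{for $p\in V_{(\gamma)}$ and $p'\in V_{(\delta)}$.}
  \end{equation}
\end{proposition}

\begin{proof}
  The Hilbert series is that of~$S$.
  Let $K_\bullet$ be the Koszul resolution of $\field$ over~$S$.
  By Lemma~\ref{lemma:functor}, $K_\bullet^\natural$ is a linear free resolution of $\field$ over $A$ of length~$n$.
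  Thus $A$ is Koszul of global dimension~$n$, and in particular quadratic.
  The multiplication $V\otimes V\to A$ is the linear automorphism
  $p\otimes p'\mapsto p\otimes\gamma(p')$, for $p\in V_{(\gamma)}$,
  followed by the multiplication of~$S$.
  Its kernel therefore gives the relations \eqref{equation:relations-general}.

  For the Gorenstein condition, let $F$ be a graded free $S$-module,
  and let $\varphi\colon F\to S$ be $S$-linear and homogeneous of $X$-degree $-\pi(\eta)$.
  Put $\varphi^\natural=\eta^{-1}\circ\varphi$.
  For $m\in F_{(\gamma)}$ we have $\varphi^\natural(m)\in S_{(\eta^{-1}\gamma)}$, so that
  \begin{equation}
    \varphi^\natural(m*g)=\eta^{-1}\gamma(g)\,\varphi^\natural(m)=\varphi^\natural(m)*g.
  \end{equation}
  Extending linearly we obtain a map $\Hom_S(F,S)\to\Hom_A(F^\natural,A)$, natural in~$F$.
  If $F$ is free on $\omega\in F_{(\gamma)}$,
  then $\varphi\mapsto\varphi^\natural(\omega)$ identifies the maps of degree $-\pi(\eta)$ with $S_{(\eta^{-1}\gamma)}$.
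  Summing over $\eta$ shows that the natural map is bijective.
  Applying this to $K_\bullet$ gives $\Ext_A^i(\field,A)\cong\Ext_S^i(\field,S)$,
  which is the condition for right modules.
  Hence $\Hom_A(K_\bullet^\natural,A)$ is, up to shifts, a free resolution of the left module~$\field$,
  and dualizing once more gives the condition for left modules.
\end{proof}

\subsection{Computing Tor}
\label{subsection:tor}
For a graded ideal $J\subset S$ we put
\begin{equation}
  J^\flat=\bigoplus_{\delta\in\Gamma}\bigl(\delta(J)\cap S_{(\delta)}\bigr).
\end{equation}
This is a left ideal of~$A$:
if $g\in S_{(\gamma)}$ and $g'\in\delta(J)\cap S_{(\delta)}$,
then $g*g'=g\,\gamma(g')$ lies in $\gamma\delta(J)\cap S_{(\gamma\delta)}$.

\begin{proposition}
  \label{proposition:tor}
  Let $F$ be a graded $S$-module and let $J\subset S$ be a graded ideal.
  For all $i$ there is an isomorphism, preserving the total degree,
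  \begin{equation}
    \label{equation:tor}
    \Tor_i^A(F^\natural,A/J^\flat)
    \cong
    \bigoplus_{\eta\in\Gamma}\Tor_i^S\bigl(F,S/\eta(J)\bigr)_{(\eta)}.
  \end{equation}
\end{proposition}

\begin{proof}
  We claim that every graded free $S$-module $P$ satisfies
  \begin{equation}
    \label{equation:claim}
    P*J^\flat=\bigoplus_{\eta\in\Gamma}\bigl(\eta(J)P\bigr)_{(\eta)}.
  \end{equation}
  We may assume that $P$ is free on one element $\omega\in P_{(\gamma)}$.
  Then $P*J^\flat=\omega*J^\flat$, because $J^\flat$ is a left ideal.
  The bijection $g\mapsto\omega*g=\gamma(g)\omega$
  sends $S_{(\delta)}$ onto $P_{(\gamma\delta)}$, and $\delta(J)$ onto $\gamma\delta(J)P$.
  Taking $\eta=\gamma\delta$ proves \eqref{equation:claim}.

  Now let $P_\bullet$ be a graded free resolution of~$F$.
  Then $P_\bullet^\natural$ is a free resolution of~$F^\natural$,
  and \eqref{equation:claim} identifies the quotient complexes
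  \begin{equation}
    P_\bullet^\natural\otimes_AA/J^\flat
    =P_\bullet/(P_\bullet*J^\flat)
    =\bigoplus_{\eta\in\Gamma}\bigl(P_\bullet\otimes_SS/\eta(J)\bigr)_{(\eta)}.
  \end{equation}
  Taking homology gives \eqref{equation:tor}.
\end{proof}

We will apply this to ideals generated by linear forms.

\begin{lemma}
  \label{lemma:linear}
  Let $U\subset V$ be an $X$-graded subspace of dimension~$c$,
  and put $U'=\bigoplus_\delta(\delta(U)\cap V_{(\delta)})$.
  Then
  \begin{equation}
    (S/US)^\natural=A/(U*A)
    \qquad\text{and}\qquad
    A/(US)^\flat=A/(A*U'),
  \end{equation}
  and both modules are linear of codimension~$c$.
\end{lemma}

\begin{proof}
  For homogeneous $p\in U$ we have $p*A=pS$, which gives the first equality.
  Lemma~\ref{lemma:functor} applied to the Koszul complex on $U$ shows that this module is linear.

  We have $U'\subset(US)^\flat$.
  Conversely, $\eta(US)\cap S_{(\eta)}$ is spanned by the products $g\,\eta(p)$
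  with $g\in S_{(\gamma)}$, $p\in U_\xi$ and $\pi(\gamma)+\eta\xi=\pi(\eta)$.
  For $\delta=\gamma^{-1}\eta$ the last condition reads $\pi(\delta)=\delta\xi$.
  Hence $\delta(p)\in U'$ and $g\,\eta(p)=g*\delta(p)$, which gives the second equality.
  Finally, Proposition~\ref{proposition:tor} with $F=\field$ gives
  \begin{equation}
    \Tor_i^A(\field,A/(US)^\flat)
    \cong\bigoplus_{\eta}\bigl({\textstyle\bigwedge^i}\eta(U)\bigr)_{\pi(\eta)}
    \cong\bigoplus_{\eta}\bigl({\textstyle\bigwedge^i}U\bigr)_{-\pi(\eta^{-1})}
    ={\textstyle\bigwedge^i}U,
  \end{equation}
  placed in total degree~$i$.
\end{proof}

\begin{remark}
  The construction has a geometric interpretation, which the proofs do not use.
  Suppose that $X$ is finite and that $\field$ is algebraically closed of characteristic~$0$.
  The group $G=\Hom(X,\field^\times)\rtimes\Gamma$ acts on~$S$,
  and acts projectively on $\field[X]$ as in Etingof--Gelaki \cite{etingof-gelaki}.
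  A $G$-invariant matrix in $S\otimes\End(\field[X])$ is determined by its row with index~$0$,
  and this identifies the algebra of invariant matrices with~$A$.
  Thus $A$ is the order obtained by pushing forward an Azumaya algebra on the stack $[\Spec S/G]$,
  and \eqref{equation:tor} computes Tor on the atlas $\Spec S$.
\end{remark}

\section{Algebras attached to a wreath product}
\label{section:algebras}
We now specialize Section~\ref{section:dictionary} to a group which exchanges two of the gradings.

\subsection{The algebras and their properties}
Let
\begin{equation}
  \Gamma=\bbZ\wr\bbZ/2=\langle a,b,s\mid ab=ba,\ s^2=1,\ sas=b\rangle,
  \qquad
  X=\bbZ^2\oplus\bbZ/2.
\end{equation}
We let $a$ and $b$ act trivially on~$X$, and we let $s$ exchange the first two coordinates.
Then $\pi(a^jb^ls^\varepsilon)=(j,l,\varepsilon)$ is a bijection which satisfies \eqref{equation:cocycle}.

Fix $e\geq1$ and a non-zero finite-dimensional representation $W$ of~$\Gamma$.
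Put
\begin{equation}
  V=\langle x_1,\ldots,x_e\rangle\oplus\langle y_1,\ldots,y_e\rangle\oplus W,
\end{equation}
with the three summands in degrees $\pi(a)$, $\pi(b)$ and $\pi(s)$ respectively.
The elements $a$ and $b$ fix the $x_i$ and the~$y_i$, and $s$ exchanges $x_i$ and~$y_i$.
We denote the twisted algebra by $A(e,W)$.
By \eqref{equation:relations-general}, its defining relations say that
$x_1,\ldots,x_e,y_1,\ldots,y_e$ commute with each other, and that
\begin{equation}
  \label{equation:relations}
  x_i*w=a(w)*y_i,\qquad
  y_i*w=b(w)*x_i,\qquad
  w*s(w')=w'*s(w)
\end{equation}
for all $w,w'\in W$.

\begin{proposition}
  \label{proposition:properties}
  The algebra $A=A(e,W)$ is a Koszul quantum polynomial ring of dimension $2e+\dim W$.
  If $a$ acts on $W$ with finite order, then $A$ is finite over its center.
\end{proposition}

\begin{proof}
  For the first statement, by Proposition~\ref{proposition:regular}
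  it remains to show that $A$ is a noetherian domain.

  Let $B\subset A$ be the subalgebra of elements of even degree in~$W$.
  On the even Veronese subring $R$ of $\Sym W$ the product $*$ is the commutative product,
  and for $g\in R$ we have $x_i*g=a(g)*x_i$ and $y_i*g=b(g)*y_i$.
  Thus $B$ is an iterated skew polynomial extension of $R$ by automorphisms,
  and is therefore noetherian.
  Since $A=B+W*B=B+B*W$, so is~$A$.

  The degree in $W$ defines an $\mathbb{N}$-grading on~$A$.
  To prove that $A$ is a domain it therefore suffices to consider non-zero elements $g,g'$
  which are homogeneous for this grading.
  Write $g=\sum g_{j,l}$ with $g_{j,l}\in S_{(j,l,\varepsilon)}$, where $\varepsilon$ is fixed.
  Then
  \begin{equation}
    g*g'=\sum_{j,l}g_{j,l}\cdot a^jb^l(g''),
    \qquad\text{where }g''=s^\varepsilon(g').
  \end{equation}
  The automorphisms $a$ and $b$ preserve the bidegree in the $x_i$ and the~$y_i$.
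  So if $g_{j,l}$ and $g''_{j',l'}$ are the leading components of $g$ and $g''$ for the lexicographic order,
  then the component of $g*g'$ of bidegree $(j+j',l+l')$ is $g_{j,l}\cdot a^jb^l(g''_{j',l'})$.
  This is non-zero because $S$ is a domain.

  Suppose finally that $a^r$ acts trivially on $W$ for some $r\geq1$.
  The same then holds for~$b^r$, so $\Gamma$ acts on $S$ through a finite group.
  The subring $S'=\bigoplus_{j,l}S_{(rj,rl,0)}$ is stable under~$\Gamma$.
  We put $Z=(S')^\Gamma$.
  This is a finitely generated graded algebra, over which $S$ is finite.
  For $\zeta\in Z$ and $g\in S$ we have $\zeta*g=\zeta g$, because $a^r$ and $b^r$ act trivially,
  and $g*\zeta=g\zeta$, because $\zeta$ is invariant.
  Hence $Z$ is central in~$A$, and $A$ is finite over~$Z$.
\end{proof}

\subsection{Intersecting two linear modules}
Choose a vector $w\in W$ and a linear form $f\in W^*$ with $f(w)\neq0$.
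Consider the graded ideals
\begin{equation}
  I=(x_1,\ldots,x_e,\ker f),\qquad J=(y_1,\ldots,y_e,w)
\end{equation}
of~$S$.
By Lemma~\ref{lemma:linear} they define linear modules
\begin{equation}
  \label{equation:modules}
  \begin{aligned}
    N&=(S/I)^\natural=A/(x_1,\ldots,x_e,\ker f)*A,\\
    M&=A/J^\flat=A/A*(y_1,\ldots,y_e,s(w)),
  \end{aligned}
\end{equation}
of codimension $e+\dim W-1$ and $e+1$ respectively.
Their Tor groups are governed by the zeros of a matrix coefficient of~$W$.
We put
\begin{equation}
  \Sigma=\{(j,l)\mid 0\leq j\leq e,\ l\geq0,\ f(a^jb^ls\,w)=0\}.
\end{equation}

\begin{theorem}
  \label{theorem:poincare}
  With the above notation,
  \begin{equation}
    \label{equation:poincare}
    \sum_{i,d}\dim\Tor_i^A(N,M)_d\,h^it^d
    =1+\frac{(1+h)\,t}{1-t^2}\sum_{(j,l)\in\Sigma}\binom ej\binom{l+e-1}{l}h^jt^{j+l}.
  \end{equation}
  In particular, $\Tor_i^A(N,M)\neq0$ if and only if $i=0$,
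  or $i\in\{j,j+1\}$ for some $(j,l)\in\Sigma$.
\end{theorem}

\begin{proof}
  We compute the summand of \eqref{equation:tor} indexed by $\eta=a^jb^ls^\varepsilon$.
  Write $S=Q\otimes\Sym W$ with $Q=\field[x_1,\ldots,x_e,y_1,\ldots,y_e]$.
  The ideals $I$ and $\eta(J)$ are generated by elements of the two factors.
  By the K\"unneth formula we thus have $\Tor^S(S/I,S/\eta(J))=T'\otimes T''$, where
  \begin{equation}
    T'=\Tor^Q\bigl(Q/(x),Q/s^\varepsilon(y)\bigr),\qquad
    T''=\Tor^{\Sym W}\bigl(\Sym W/(\ker f),\Sym W/(\eta w)\bigr).
  \end{equation}
  The summand indexed by $\eta$ is the part of $T'$ of bidegree $(j,l)$,
  tensored with the part of $T''$ whose total degree has parity~$\varepsilon$.

  We identify $\Sym W/(\ker f)$ with $\field[\tau]$ by sending $w'\in W$ to $f(w')\tau$.
  Then $T''$ is the homology of the complex
  \begin{equation}
    \field[\tau]\theta\to\field[\tau],\qquad\theta\mapsto f(\eta w)\tau,
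  \end{equation}
  where $\theta$ has homological degree~$1$ and total degree~$1$.
  So $T''=\field$, placed in degree~$0$, if $f(\eta w)\neq0$,
  and $T''=\field[\tau]\oplus\field[\tau]\theta$ otherwise.

  \emph{The case $\varepsilon=0$.}
  The ideals $(x)$ and $(y)$ meet transversely, so $T'=\field$, placed in degree~$0$.
  Only $j=l=0$ can contribute, that is, $\eta=1$.
  Since $f(w)\neq0$, this summand is $\field$, in homological and total degree~$0$.

  \emph{The case $\varepsilon=1$.}
  Now
  \begin{equation}
    T'=\Tor^Q\bigl(Q/(x),Q/(x)\bigr)
    ={\textstyle\bigwedge^\bullet}\langle x_1,\ldots,x_e\rangle\otimes\field[y_1,\ldots,y_e].
  \end{equation}
  Its part of bidegree $(j,l)$ vanishes unless $0\leq j\leq e$ and $l\geq0$.
  In that range it has dimension $\binom ej\binom{l+e-1}{l}$,
  and it lies in homological degree~$j$ and total degree $j+l$.
  The odd part of $T''$ vanishes if $f(\eta w)\neq0$.
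  Otherwise it equals $\field[\tau^2]\tau\oplus\field[\tau^2]\theta$,
  with generating series $(1+h)t/(1-t^2)$.

  Summing over $\eta$ gives \eqref{equation:poincare}.
\end{proof}

\section{Counterexamples to rigidity}
\label{section:counterexamples}
It remains to choose $W$, $w$ and~$f$.
We make three choices, which are summarized in Table~\ref{table:summary}.
From now on we write the product of $A$ as juxtaposition.

\begin{table}[ht]
  \centering
  \begin{tabular}{ccccc}
    \toprule
    section & $\dim W$ & order of $a$ on $W$ & $\Sigma$ & non-zero Tor groups \\
    \midrule
    \ref{subsection:six} & $2$ & infinite & $\{(e,0)\}$ & $\{0,e,e+1\}$ \\
    \ref{subsection:orders} & $3$ & finite & $\{e\}\times\bbZ_{\geq0}$ & $\{0,e,e+1\}$ \\
    \ref{subsection:gaps} & $2e+2$ & finite & $T\times\bbZ_{\geq0}$ & $\{0\}\cup T\cup(T+1)$ \\
    \bottomrule
  \end{tabular}
  \caption{The three families, where $T$ is any subset of $\{0,\ldots,e\}$}
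  \label{table:summary}
\end{table}

\subsection{Quantum polynomial rings}
\label{subsection:six}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
  Let $W$ have basis $u,v$, and put
  \begin{equation}
    \label{equation:representation}
    a=\begin{pmatrix}q&0\\0&1\end{pmatrix},\qquad
    b=\begin{pmatrix}1&0\\0&q\end{pmatrix},\qquad
    s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
  \end{equation}
  The relations \eqref{equation:relations} become \eqref{equation:relations-introduction},
  so Proposition~\ref{proposition:properties} gives the statement about~$A$.

  Take $w=u+v$, and define $f$ by $f(u)=1$ and $f(v)=-q^e$.
  Then $f(w)=1-q^e\neq0$, and the modules \eqref{equation:modules} are those in the theorem.
  We have
  \begin{equation}
    f(a^jb^ls\,w)=q^j-q^{e+l}.
  \end{equation}
  As $q$ is not a root of unity, this vanishes only when $j=e+l$.
  Thus $\Sigma=\{(e,0)\}$, and the series \eqref{equation:poincare} equals
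  $1+(h^e+h^{e+1})t^{e+1}/(1-t^2)$.
\end{proof}

\begin{example}
  For $e=2$ the lowest classes can be seen by hand.
  Put $p=q^2u+v$, and let $K_\bullet$ be the Koszul complex of $S$ on $x_1,x_2,p$,
  so that $K_\bullet^\natural$ resolves~$N$.
  Writing its basis elements in brackets, we have
  \begin{equation}
    \begin{aligned}
      d[x_1\wedge x_2\wedge p]&=[x_2\wedge p]\,y_1-[x_1\wedge p]\,y_2+[x_1\wedge x_2]\,(u+v),\\
      d[x_1\wedge x_2]&=[x_2]\,x_1-[x_1]\,x_2,\\
      d[x_i\wedge p]&=[p]\,y_i-[x_i]\,(qu+v).
    \end{aligned}
  \end{equation}
  The coefficients in the first line vanish in~$M$.
  This gives a non-zero class in $\Tor_3$,
  and shows that $K_2^\natural\otimes_AM$ contains no non-zero boundaries in total degree~$3$.
  In $M$ we also have $x_iu=q\,uy_i=0$.
  Hence $[x_1\wedge x_2]\otimes u$ is a cycle, which gives a non-zero class in $\Tor_2$.
  For the same reason $[x_i]\otimes u$ is a cycle,
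  but it is a boundary by the third line, because $qu+v=(q-1)u$ in~$M$.
\end{example}

\subsection{Local orders of finite global dimension}
\label{subsection:orders}
When $q$ is a root of unity, the matrix coefficient $q^j-q^{e+l}$ has a zero for every value of~$j$.
Adding a trivial summand to $W$ allows us to remove the dependence on~$l$.

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
  Let $q$ be a root of unity of order greater than~$e$.
  Let $W$ be the direct sum of the representation \eqref{equation:representation}
  and a trivial representation with basis~$z$.
  Take $w=v+z$, and define $f$ by $f(u)=1$, $f(v)=0$ and $f(z)=-q^e$.
  Then $f(w)=-q^e\neq0$, and the modules \eqref{equation:modules} are
  \begin{equation}
    N=A/(x_1,\ldots,x_e,v,q^eu+z)A,\qquad
    M=A/A(y_1,\ldots,y_e,u+z).
  \end{equation}
  We have $f(a^jb^ls\,w)=q^j-q^e$, which for $0\leq j\leq e$ vanishes exactly when $j=e$.
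  By Theorem~\ref{theorem:poincare} the non-zero Tor groups are those with index $0$, $e$ and $e+1$.
  By Proposition~\ref{proposition:properties} the algebra $A$ has dimension $2e+3$ and is finite over its center.
  Taking $e=2$ proves the graded statement for $n=7$.

  To increase the dimension by one, we adjoin a central variable~$c$,
  replace $N$ by $N[c]$, and let $c$ act on $M$ by zero.
  The modules remain linear, and $\Tor_i^{A[c]}(N[c],M)\cong\Tor_i^A(N,M)$.

  For the local statement, let $Z$ be a finitely generated graded central subalgebra over which $A$ is finite,
  and let $\widehat Z$ be its completion at the irrelevant ideal.
  Then $\Lambda=A\otimes_Z\widehat Z$ is noetherian and finite over~$\widehat Z$,
  and it is the product of the homogeneous components of~$A$.
  It is local with residue field~$\field$, because a series with non-zero constant term is invertible.
  It is a domain, as one sees from the terms of lowest degree.
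  Since $\widehat Z$ is flat over~$Z$, we have
  \begin{equation}
    \Tor_i^\Lambda(N\otimes_Z\widehat Z,M\otimes_Z\widehat Z)
    \cong\Tor_i^A(N,M)\otimes_Z\widehat Z.
  \end{equation}
  A finitely generated graded $Z$-module vanishes if and only if its completion does,
  so the same Tor groups vanish over $\Lambda$ as over~$A$.
  The same formula for the pair $(\field,\field)$ shows that
  the global dimension of $\Lambda$, which is $\pd_\Lambda\field$, equals~$n$.
\end{proof}

\subsection{Prescribed gaps}
\label{subsection:gaps}

\begin{proof}[Proof of Theorem~\ref{theorem:C}]
  Put $T=\{j\mid j\in E\text{ and }j+1\in E\}$.
  The hypothesis on $E$ says that $E=\{0\}\cup T\cup(T+1)$.
  Choose $e\geq1$ with $T\subset\{0,\ldots,e\}$.

  Let $W$ be the permutation representation with basis $u_0,\ldots,u_e,v_0,\ldots,v_e$,
  the indices being taken modulo $e+1$, given by
  \begin{equation}
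    a(u_j)=u_{j+1},\quad a(v_j)=v_j,\qquad
    b(u_j)=u_j,\quad b(v_j)=v_{j+1},\qquad
    s(u_j)=v_j,\quad s(v_j)=u_j.
  \end{equation}
  By Proposition~\ref{proposition:properties} the algebra $A(e,W)$ is finite over its center.
  Take $w=v_0$.
  Let $f$ take the value $0$ on $u_j$ for $j\in T$, and the value $1$ on all other basis vectors.
  Then $f(w)=1$ and $f(a^jb^ls\,w)=f(u_j)$.
  Hence $\Sigma=T\times\bbZ_{\geq0}$, and Theorem~\ref{theorem:poincare} gives the result.
\end{proof}

\begin{remark}
  In this family $\Gamma$ permutes a basis of~$V$, so the monomials of $S$ are closed under the twisted product.
  Rigidity therefore fails already for quantum polynomial rings which are monoid algebras.
\end{remark}

\appendix

\section{Perfect modules of projective dimension two}
\label{appendix:perfect}
A non-zero graded module $M$ over a quantum polynomial ring of dimension~$n$
is \emph{perfect} if $\pd M=n-\GKdim M$.
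Linear modules are perfect.
For such modules the classical argument with Euler characteristics retains a weak form of rigidity.

\begin{proposition}
  Let $A$ be a quantum polynomial ring which is finite over its center,
  and let $N,M$ be perfect graded modules.
  If $\Tor_i^A(N,M)=0$ for all odd~$i$, then $\Tor_i^A(N,M)=0$ for all $i>0$.
  In particular, \eqref{equation:rigidity} holds for $N$ and $M$
  if one of them has projective dimension at most~$2$.
\end{proposition}

\begin{proof}
  Let $n$ be the dimension of~$A$,
  and let $R=\field[z_1,\ldots,z_n]$ be a graded Noether normalization of its center.
  We first recall why $A$ is free over~$R$.
  The Koszul complex $K$ of $A$ on $z_1,\ldots,z_n$ has length~$n$ and finite-dimensional homology.
  Since $\RHom_A(\field,A)$ is concentrated in degree~$n$,
  the complex $\RHom_A(\field,K)$ has no cohomology in negative degrees.
  If $\mathrm{H}_j(K)$ is the highest non-zero homology,
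  then its cohomology in degree $-j$ is $\Hom_A(\field,\mathrm{H}_j(K))\neq0$.
  Hence $j=0$, so $z_1,\ldots,z_n$ is a regular sequence on~$A$.

  Put $c=\pd N+\pd M$.
  The tensor product over $A$ of the minimal resolutions of $N$ and $M$
  is a complex $L$ of finite free $R$-modules of length~$c$, with homology $\Tor^A(N,M)$.
  Writing $H$ for the Hilbert series, we obtain
  \begin{equation}
    \sum_i(-1)^iH_{\Tor_i^A(N,M)}(t)=(1-t)^nH_N(t)H_M(t).
  \end{equation}
  Because $N$ and $M$ are perfect, the right-hand side has pole order $n-c$ at $t=1$.
  If the odd Tor groups vanish there is no cancellation on the left,
  so every homology module of $L$ has support of codimension at least~$c$ in $\Spec R$.

  Suppose that $\mathrm{H}_{>0}(L)\neq0$, and localize at a minimal prime of its support.
  We obtain a complex of finite free modules of length~$c$ over a local ring of depth at least~$c$,
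  whose homology in positive degrees is non-zero and of finite length.
  This contradicts the acyclicity lemma of Peskine--Szpiro \cite{peskine-szpiro}.
\end{proof}

\end{document}
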